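# Critical Node Cut on Graphs of Bounded Width: Completeness and Nearly Optimal Exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Critical Node Cut asks for k vertices whose deletion leaves at most x connected pairs. It was known to be W[1]-hard parameterized by treewidth. We prove that it is XALP-complete for treewidth and XNLP-complete for pathwidth, even on planar graphs of maximum degree three. It is also W[SAT]-hard for the feedback vertex number and W[t]-hard, for every t, for treedepth. For fixed treewidth or clique-width w we solve it in time n^{w+4+o(1)}; the previous exponent for clique-width was exponential in w. Conversely, time O(n^{w−ε}) for a single treewidth w ≥ 2 would give an exponential speed-up for CNF-SAT with unrestricted clause width.

## 1. Introduction

For a graph G, let P(G) = Σ_C |C|(|C|−1), summed over the components C of G. This is the number of ordered connected pairs. Put

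opt(G,k) = min { P(G−S) : S ⊆ V(G), |S| ≤ k }.

**Critical Node Cut** (CNC) asks whether opt(G,k) ≤ x.

We write n = |V(G)|. The symbols tw, pw, td, cw, fvs, fes and Δ denote treewidth, pathwidth, treedepth, clique-width, feedback vertex number, feedback edge number and maximum degree. Decompositions witnessing width bounds are part of the input.

### Previous results

- Hermelin, Kaspi, Komusiewicz and Navon [14] proved as their main theorem that CNC is W[1]-hard parameterized by tw. Their reduction also bounds td.
- Agrawal, Lokshtanov and Mouawad [4] proved W[1]-hardness for k + tw.
- Knop, Melissinos and Vasilakis [15] proved W[1]-hardness for k + fes + Δ + pw. The degree in their instances grows with the parameter. They also gave an n^{O(2^{cw})}-time algorithm.
- Addis, Di Summa and Grosso [2] gave a polynomial algorithm for each fixed treewidth w. Its running time is quoted as O(n^{w+1}) in [14] and as n^{O(w)} in [15]. We rely on neither figure and prove an explicit bound.

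These results do not go beyond W[1]-hardness. The reductions in [14] and [15] also increase the parameter polynomially, to O(ℓ⁹) and O(ℓ³) respectively for a source parameter ℓ. They therefore do not determine the exponent of n.

### New results

XNLP is the class of parameterized problems solvable nondeterministically in time f(κ)n^{O(1)} and space f(κ) log n, where κ is the parameter [8]. XALP allows an additional stack [7]. Completeness refers to parameterized logspace reductions. Hardness for either class implies W[t]-hardness for every t.

**Theorem 1.** On planar graphs of maximum degree three, CNC is

- (a) XALP-complete parameterized by tw;
- (b) XNLP-complete parameterized by pw;
- (c) W[1]-hard parameterized by k + fes + pw.

Part (a) replaces the main theorem of [14] by an exact classification. Part (c) strengthens the hardness theorems of [4] and [15]. Degree three is best possible, since graphs of maximum degree two have treewidth at most two.

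**Theorem 2.** CNC is W[SAT]-hard parameterized by fvs. For every t, it is W[t]-hard parameterized by td + fvs.

**Theorem 3.** There is an absolute constant c₀ such that the following hold.

- (a) Given a tree decomposition of width w, or a clique-width expression with w labels and the usual length w^{O(1)}n, CNC can be solved in time w^{O(w)}(k+1) n^{w+3} log^{O(1)} n.
- (b) Fix w ≥ 2 and ε > 0. Suppose CNC can be solved in time O(n^{w−ε}) on graphs that simultaneously satisfy tw ≤ w, fvs ≤ w, cw ≤ w+3 and td ≤ w+c₀. Then, for some δ > 0, satisfiability of CNF formulas φ with N variables and unrestricted clause width can be decided in time (2−δ)^N |φ|^{O(1)}.
- (c) If this running time is achieved on all graphs with fvs ≤ w, the same conclusion holds for arbitrary formulas over ∧, ∨, ¬.

Thus, unless CNF-SAT has such an algorithm, the optimal exponent lies in [w, w+4] for treewidth w ≥ 2, and in [w−3, w+4] for clique-width w.

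For pathwidth we also prove a converse. Let α_w be the infimum of all a ≥ 1 such that CNC can be solved in time O(n^a) on graphs of pathwidth at most w. Let σ be the infimum of all s ≥ 0 such that CNF-SAT can be solved in time 2^{sp}|φ|^{O(1)}, given a width-p path decomposition of the primal graph. Dynamic programming gives σ ≤ 1. Lampis's Primal Pathwidth SETH [16] is the assertion σ = 1.

**Theorem 4.** There is an absolute constant c₁ with α_w ≥ σ(w−c₁) for all w, and lim α_w/w = σ. Hence α_w = w ± O(1) if and only if the Primal Pathwidth SETH holds.

**Hypotheses.** Refutations of the Exponential Time Hypothesis, and hence of SETH for bounded clause width, were announced in October 2026; see [3, 17]. We use neither hypothesis. Theorems 1–4 are unconditional as stated. Both FPT ≠ W[1] and the nonexistence of the CNF-SAT algorithm in Theorem 3(b) are listed in [3] among the hypotheses not known to be ruled out.

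### Techniques and credit

The reductions in [14, 15] protect important vertices from deletion by replacing them with large cliques, which inflates the width. Our main new tool, Lemma 6, makes any set of vertices undeletable by attaching small-height trees to the *other* vertices. This does not increase treewidth.

Several other ideas are borrowed.

- Balancing component sizes by convexity comes from [14].
- Encoding a number by the position of a cut on a path is used in [13, 15].
- Forcing equality through sums and sums of squares goes back to Behrend [6], and is used for Subset Sum in [1].
- Our algorithms use fast convolution at join nodes [19] and the standard idea of indexing tables by anticipated outside connections; see, for example, [10].

## 2. Algorithms and membership

In this section Õ hides factors w^{O(w)} log^{O(1)} n. We use one standard fact. Suppose two sets of nonnegative integer vectors of dimension O(w) lie in a box at the origin with V lattice points and side lengths n^{O(1)}. Then their sumset can be computed in time Õ(V), by encoding the sets as polynomials and multiplying them with the FFT.

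### Treewidth

Consider a graph J with a *boundary* Z ⊆ V(J) of size at most w+1. The *signature* of a set S ⊆ V(J) consists of:

- the set S∩Z, and the partition of Z∖S induced by the components of J−S;
- for each block B, the number s_B of non-boundary vertices in its component;
- the number j = |S∖Z|;
- the number p of connected pairs in components of J−S that avoid Z.

The first item is the *discrete part*, and it has w^{O(w)} possible values. The *table* of (J,Z) is the set of all signatures with j ≤ k. We need two operations.

*Forgetting* removes a vertex z from Z. If z ∈ S, increase j by one. If z lies in a block B with other vertices, remove it from B and increase s_B by one. If {z} is a block with value s, remove that block and add (s+1)s to p.

*Gluing* takes (J₁,Z₁) and (J₂,Z₂) with V(J₁)∩V(J₂) ⊆ Z₁∩Z₂, and forms (J₁∪J₂, Z₁∪Z₂). Two signatures can be combined if they delete the same vertices of Z₁∩Z₂. To combine them, merge overlapping blocks transitively, add the values of merged blocks, and add the j's and the p's. For fixed discrete parts, we first rewrite both sets of vectors in the coordinates of the merged partition. The result is then their sumset, restricted to j ≤ k.

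Contract the tree decomposition until no bag is contained in a neighbouring bag. It then has at most n nodes, and adjacent bags share at most w vertices. Root it. For a node t with bag X_t, define:

- G_t, the graph induced by the bags in the subtree of t;
- Z_t, the intersection of X_t with the parent bag (empty at the root);
- n_t = |V(G_t)∖Z_t|, which is at least 1.

We compute the tables of (G_t,Z_t) bottom-up. Call one child t₀ of t with largest n_{t₀} *heavy* and the others *light*. Let m_t be 1 plus the sum of n_u over the light children u.

First glue G[X_t], with boundary X_t, and the graphs of the light children along a balanced binary tree. A gluing whose result has a non-boundary vertices costs Õ((k+1)(a+1)^{w+3}). On each level of the binary tree the numbers a+1 sum to at most 2m_t. So this stage costs Õ((k+1)m_t^{w+3}).

Next glue in G_{t₀}, if t has a child. There are at most w+1 blocks. At most w of them meet Z_{t₀}, and all others have s_B < m_t. This gluing therefore costs Õ((k+1)n^{w+2}m_t). Finally forget X_t∖Z_t, within the same time bound.

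Every light child u of t satisfies n_t ≥ 2n_u. Hence each vertex is counted in O(log n) of the numbers m_t, and Σ m_t = O(n log n). The total time is Õ((k+1)n^{w+3}). The least p in the root table is opt(G,k).

**Membership.** A nondeterministic machine can traverse the decomposition, guess S bag by bag, and maintain only the signature of the guessed set. A signature has O(w log n) bits. While processing a child, the machine keeps the parent's partial signature on the stack. For a path decomposition no stack is needed. So CNC is in XALP for tw and in XNLP for pw.

### Clique-width

Let G_t be the labelled graph at node t of the expression. For S ⊆ V(G_t) and A ⊆ [w], obtain J_t(S,A) from G_t−S by turning each label class with label in A into a clique. The *A-signature* of S consists of:

- the set O of labels occurring in G_t−S;
- the partition of O∩A induced by the components of J_t(S,A), and the sizes of these components;
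- the number j = |S|;
- the number p of connected pairs in the remaining components of J_t(S,A).

For every t and A we compute all A-signatures with j ≤ k. Single vertices are immediate. Whenever blocks are merged below, their sizes are added.

*Disjoint union.* Combine A-signatures of the two children. Unite the sets O, merge overlapping blocks transitively, and add the j's and the p's. For fixed label sets and partitions this is a sumset, as before.

*Relabelling by a map ρ.* Take the ρ⁻¹(A)-signatures of the child. Apply ρ to O and to the blocks, and merge blocks that now overlap.

*Joining labels a and b.* If a ∉ O or b ∉ O, no new edge survives in G_t−S. So keep all A-signatures of the child that have this property.

If a,b ∈ O, the new edges put all surviving vertices with these two labels into one component. So take the child's (A∪{a,b})-signatures with a,b ∈ O. Merge the blocks of a and b, and remove from the merged block the labels outside A. If it becomes empty, discard it and add s(s−1) to p, where s is its size.

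Each rule computes the A-signature of S from the stated signatures of its restrictions. The tables are therefore correct by induction. At the root, A = ∅ gives p = P(G−S). Each operation costs Õ((k+1)n^{w+2}). This proves Theorem 3(a). ∎

## 3. Planar graphs of maximum degree three

An instance of *Binary CSP* consists of a simple graph Γ, a domain {0,…,K−1}, and a relation R_e for each edge e. It asks for values of the vertices that satisfy all relations. If Γ has no isolated vertex, unary constraints can be absorbed into the relations.

**Lemma 5.** Let Γ be planar and bipartite, with all degrees in {2,3,4}. A Binary CSP instance on Γ can be transformed in logarithmic space into an equivalent CNC instance (G,k,x). The graph G is planar with maximum degree three, and

k = 3|E(Γ)|, fes(G) = O(k), tw(G) = O(tw(Γ)), pw(G) = O(pw(Γ)).

**Proof.**

*Step 1: a circulation problem.* Let X and Y be the two sides of Γ, and fix a plane embedding. We build a digraph Q in which every arc has a list of permitted values.

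For each edge e of Γ, create an arc e⁻→e⁺ with list {a+Kb : (a,b) ∈ R_e}. Here a is the value of the endpoint in X.

For each vertex z of Γ, list its edges e₁,…,e_d clockwise if z ∈ X and anticlockwise if z ∈ Y. Add the arcs e_i⁺→e_{i+1}⁻, with indices modulo d. Their list is {0,1,…,K−1} if z ∈ X, and {0,K,…,(K−1)K} if z ∈ Y.

The underlying graph of Q is cubic. It is simple, because d ≥ 2 and two edges of Γ share at most one endpoint.

It is also planar. Draw the directed cycle of z around z, through the midpoints of its edges. At the midpoint of e, the cycles of its two endpoints touch and run in the same direction. Stretch this point into the arc e⁻→e⁺.

A number a+Kb with 0 ≤ a,b < K determines a and b. Hence flow conservation at e⁻ and e⁺ says that both endpoint cycles keep their values across e, and that this pair of values lies in R_e. So the CSP is satisfiable if and only if Q has a circulation with every value in its list.

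*Step 2: the graph G.* Let ν = |V(Q)|, and let k = 3ν/2 be the number of arcs. Put

U = K², L = 20νU, T = 9L+6U, x = νT(T−1).

For each vertex of Q create a *core*. It has nine *rows*, where row i is a path (i,1),…,(i,L). Add the edges from (i,2j) to (i+1,2j−1) for i ≤ 8 and j ≤ 9. For j ≤ 9, *column* j is the path

(1,2j−1), (1,2j), (2,2j−1), (2,2j), …, (9,2j).

Its first vertex is its *top*. The nine columns are disjoint, and each meets every row. Assign the column pairs {1,2}, {3,4} and {5,6} to the three arcs at this vertex of Q.

For each arc u→v create a *link*. It consists of 2U+1 *beads*, indexed −U,…,U and placed in this order along a path called the *spine*. Each bead has two adjacent vertices.

- If s is not in the list of the arc, both vertices of bead s lie on the spine.
- If s is in the list, one vertex lies on the spine and is called *marked*. The other is a leaf attached to it.

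The end beads contain no marked vertex, since all list values lie in [0,U−1]. Join the first spine vertex to the tops of the two assigned columns in the core of u. Join the last spine vertex to those in the core of v.

The resulting graph G has maximum degree three and n = νT+2k vertices. It is planar: draw each core with horizontal rows, so that all tops lie on its upper boundary, and substitute it, reflected if necessary, for its vertex of Q.

*Step 3: circulations give cuts.* Deleting the marked vertex of bead s isolates its leaf. It leaves 2(U+s) link vertices with the tail core and 2(U−s) with the head core. If we delete one marked vertex in every link, the component of the core of v has size

T + 2(outflow(v) − inflow(v)).  (1)

A circulation therefore gives a set S with |S| = k and P(G−S) = x.

*Step 4: every solution meets every spine.* Let |S| ≤ k and P(G−S) ≤ x. Suppose S misses β ≥ 1 spines. Let j_v be the number of vertices of S in the core of v. Then J = Σ j_v ≤ β.

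Put ρ_v = max(0, 9−j_v). Let M_v be the union of ρ_v rows of the core of v that avoid S. If ρ_v > 0, some column also avoids S, so M_v lies in one component of G−S. For all u and v, including u = v,

ρ_u ρ_v ≥ 81 − 9(j_u+j_v).

Call a missed spine *blocked* if, at one of its ends, S meets both assigned columns. The columns are disjoint, so at most J/2 spines are blocked. Hence at least β/2 missed spines are unblocked. If such a spine joins the cores of u and v, then all of M_u is connected to all of M_v. Since Q is simple and cubic,

P(G−S) + n ≥ L² ( Σ_v ρ_v² + 2 Σ_{uv unblocked} ρ_u ρ_v )

 ≥ L² (81ν − 18J + 81β − 54J)

 ≥ L² (81ν + 9).

The term n accounts for pairs (y,y). On the other hand,

x + n = νT² + 3ν ≤ 81νL² + 147νUL < L²(81ν+9).

This is a contradiction.

*Step 5: cuts give circulations.* By Step 4, S consists of exactly one vertex from each spine. Thus the cores lie in distinct components, of sizes n_v. The sum Σ(n_v−T) equals the number of unmarked vertices in S, so it is nonnegative. Moreover,

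0 ≥ P(G−S) − x = (2T−1) Σ(n_v−T) + Σ(n_v−T)².

Hence every vertex of S is marked and every n_v equals T. By (1), the selected list values form a circulation.

*Step 6: parameters.* In a tree or path decomposition of Γ, replace each vertex z by the at most eight vertices e⁻, e⁺ with e incident to z. This gives a decomposition of Q. Now replace each vertex v of Q by the set Z_v of the 162 column vertices of its core.

Every component of G − ⋃Z_v is a path or a caterpillar, and its neighbourhood lies in a single bag. Insert a width-one path decomposition of it into consecutive copies of that bag. This proves the bounds on tw and pw. Deleting the O(k) edges incident with ⋃Z_v leaves a forest.

A plane embedding can be computed in logarithmic space [5, 18]. The rest of the construction needs only a constant number of logarithmic counters. ∎

**Proof of Theorem 1.** Membership was shown in Section 2. For hardness, apply Lemma 5 to three known results.

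- (a) Binary CSP is XALP-complete parameterized by outerplanarity ℓ on planar bipartite graphs of minimum degree two and maximum degree three [9, Section 3.2]. These graphs have treewidth at most 3ℓ−1.
- (b) Binary CSP on grids with ℓ rows is XNLP-complete parameterized by ℓ [9, Section 3.1]. These grids have pathwidth at most ℓ.
- (c) Binary CSP on the ℓ×ℓ grid is W[1]-hard parameterized by ℓ, since it contains Grid Tiling [11, Chapter 14]. Here k + fes + pw = O(ℓ²). ∎

## 4. Simulating linear equations without increasing treewidth

**Lemma 6 (undeletable vertices).** Let F be a graph with H ≥ 1 vertices, let D ⊆ V(F), and let 0 ≤ q ≤ |D|. Put

d = |D|+3, h = H(H+1), k = q + d(|D|−q).

Construct G from F as follows. For each v ∈ D, add d new stars with H leaves each, and join their centres to v. Then

opt(G,k) = qdh + min { P(F−X) : X ⊆ D, |X| = q }.

**Proof.** Given such an X, delete X and the centres of all stars attached to D∖X. These are k vertices. What remains is the disjoint union of F−X, qd stars and isolated vertices. Each star has h connected pairs. This proves "≤". Since P(F−X) < h, it also gives

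opt(G,k) < (qd+1)h.  (2)

Now let S be optimal. A star leaf in S can be replaced by its centre, or dropped if the centre is already in S. Further deletions never increase P. We may therefore assume that S contains no star leaf and that |S| = k.

Put X = S∩D, δ = q−|X| and z = |S∩(V(F)∖D)|. The number of surviving stars is

d|D| − (k−|X|−z) = qd − δ + z.

By (2), this number is at most qd. So 0 ≤ z ≤ δ.

Suppose δ ≥ 1. For v ∈ D∖X, let r_v be the number of surviving stars at v. At most d(q−δ) stars are attached to X, so Σ r_v ≥ (d−1)δ. The surviving stars at v are connected through v. The pairs between different stars at v therefore number

r_v(r_v−1)(H+1)² ≥ (r_v−1)h.

Adding the pairs inside stars gives

P(G−S) ≥ h( qd − δ + (d−1)δ − |D| ) ≥ h( qd + d − 2 − |D| ) = (qd+1)h.

This contradicts (2). Hence δ = z = 0. So |X| = q, and G−S contains F−X and qd stars as vertex-disjoint subgraphs. This proves "≥". ∎

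A *0/1 system* is a set of equations Σ_j a_{ij}y_j = b_i with integer data and unknowns y_j ∈ {0,1}. Its *incidence graph* has a vertex for each equation and each unknown, and an edge for each nonzero a_{ij}. We discard unknowns that occur nowhere, and assume that at least one remains.

**Lemma 7.** Consider a 0/1 system with incidence graph I and all |a_{ij}|, |b_i| ≤ M. Put μ = |V(I)|+|E(I)|. In time M(μ+log M)^{O(1)} one can construct a CNC instance (G,k,x) with O(μ⁵M) vertices that is a yes-instance exactly when the system is solvable. Moreover:

- (i) tw(G) ≤ max(tw(I),2) and pw(G) ≤ pw(I)+O(1).
- (ii) If I−R is a forest of height at most t, then G−R is a forest of height O(t+1), and cw(G) ≤ |R|+3.

**Proof.**

*Step 1: positive coefficients.* If a_{ij} < 0, introduce a new unknown y′ and the equation y_j+y′ = 1. Replace the term a_{ij}y_j by |a_{ij}|y′, and add |a_{ij}| to b_i. This subdivides one edge of I twice. From now on all nonzero coefficients are positive.

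*Step 2: orientations.* Write r_i for the equation vertices and v_j for the unknown vertices of the new incidence graph. Give the edge r_iv_j weight 2a_{ij}. Put A_j = Σ_i a_{ij}, and attach a new leaf p_j to v_j by an edge of weight 2A_j. Call this graph Q and its edge weights ω. Define targets

τ(r_i) = 2b_i, τ(v_j) = 2A_j, τ(p_j) = A_j.

For an orientation of Q, let δ_v be the total weight entering v, minus τ(v). Always δ_{p_j} = ±A_j. Thus

Σ δ_v² ≥ E₀, where E₀ = Σ A_j²,

with equality exactly when every r_i and every v_j meets its target.

All weights are positive, so v_j meets its target in just two ways. Either it receives only the edge from p_j, which we read as y_j = 1. Or it receives exactly all its other edges, which we read as y_j = 0. The weight entering r_i is then 2Σ_j a_{ij}y_j. Hence some orientation attains E₀ if and only if the system is solvable.

*Step 3: restricted deletion.* Put

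ν = |V(Q)| ≥ 2, W = Σ_e ω(e) + max_v |τ(v)|, T = (4ν+2)W.

Build F from Q as follows.

- Replace each edge e = uv by a path u, e_u, e_v, v.
- Attach ω(e)−1 leaves to each of e_u and e_v.
- Attach T−τ(v)−1 leaves to each v ∈ V(Q).

Let D be the set of all vertices e_u, e_v, and let q = |E(Q)|. Consider X ⊆ D with |X| = q.

Suppose X contains exactly one vertex from every subdivided edge. Orient e towards the endpoint v for which e_v survives. Every orientation arises in this way. Apart from isolated vertices, F−X has one component of size T+δ_v for each v ∈ V(Q). The sum Σδ_v = Σω(e) − Στ(v) does not depend on the orientation. Therefore

P(F−X) = P₀ + Σδ_v², where P₀ = νT(T−1) + (2T−1)(Σω(e) − Στ(v)).

Since |δ_v| ≤ W, this also shows that P₀+E₀ ≤ ν(T+W)².

For any other X, some subdivided edge contains no vertex of X. Each vertex of Q, together with its leaves, is a connected set of at least T−W vertices. Two of these sets now lie in the same component. Hence

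P(F−X) ≥ (ν+2)(T−2W)² = 16ν²(ν+2)W² > ν(4ν+3)²W² = ν(T+W)².

So min_X P(F−X) ≤ P₀+E₀ if and only if the system is solvable.

*Step 4: the CNC instance.* Apply Lemma 6 to (F,D,q), and put x = qdh+P₀+E₀. We have ν, |D| = O(μ) and W = O(μM). Thus F has O(μ³M) vertices and G has O(μ⁵M) vertices.

*Step 5: structure.* The graph G arises from I by subdividing each edge two or eight times and attaching trees of height at most four. This gives the treewidth bound and the claim about G−R.

Each component of G−V(I) is a tree of bounded height, and so has bounded pathwidth. Its neighbourhood is a vertex or an edge of I. Inserting its decomposition into copies of a suitable bag gives the pathwidth bound.

For clique-width, let R = {u₁,…,u_w}. In G the set R is independent, and every other vertex has at most one neighbour in R. The *final label* of a vertex outside R is i if it is adjacent to u_i, and 0 otherwise. We use two further labels, a and b.

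Build each rooted subtree of G−R so that its root has label a and all other vertices have their final labels. To do so, create the root with label b. For each child in turn, add its subtree, join a to b, and change a to the final label of that child. Then change b to a.

When a whole tree is finished, give its root its final label. Finally, for each i, add u_i with label a, join a to i, and change a to 0. This uses w+3 labels. ∎

## 5. Evaluating formulas with w global equations

Let z_{i,j}, for i ∈ [w] and j ∈ [g], be variables over {0,…,K−1}, where K ≥ 2. A *test formula* is a rooted tree whose inner nodes are ∧- or ∨-gates of arbitrary positive fan-in. Each leaf is a test "z_{i,j} ∈ A" for some explicitly given set A.

**Lemma 8.** Consider a collection of test formulas with m nodes in total and height at most t. One can construct a CNC instance with

n = O( (m+wg)^{g+6} K^{g+7} )

that is a yes-instance exactly when the formulas are simultaneously satisfiable. The construction takes time (mK)^g (mwgK)^{O(1)}.

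There is a set R of w vertices such that G−R is a forest of height O(t+1), and cw(G) ≤ w+3. If every formula is a disjunction of tests, then also tw(G) ≤ max(w,2).

**Proof.** Each leaf will guess its own copy of the variable it tests. Just w equations will force all copies to be correct.

We use the following 0/1 unknowns, where a ranges over the domain:

- y_{i,j,a} for each variable z_{i,j};
- y_{ℓ,a} for each leaf ℓ;
- a flag f_u for each node u;
- c slack unknowns s_{u,1},…,s_{u,c} for each gate u of fan-in c.

For each variable z_{i,j}, impose

Σ_a y_{i,j,a} = 1.  (3)

For each leaf ℓ with test set A, impose

3 Σ_{a∈A} y_{ℓ,a} + 2 Σ_{a∉A} y_{ℓ,a} = 2 + f_ℓ.  (4)

For each gate u with children u₁,…,u_c, put θ = 1 if u is an ∨-gate and θ = c if it is an ∧-gate. Impose

f_{u₁} + … + f_{u_c} = θ f_u + s_{u,1} + … + s_{u,c}.  (5)

For each root u, impose f_u = 1.

Finally, put B = mK, and let L(i,j) be the set of leaves that test z_{i,j}. For each i ∈ [w], impose the *global equation*

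Σ_{j=1}^{g} Σ_{ℓ∈L(i,j)} Σ_a (aB^{j−1} + a²B^g)(y_{ℓ,a} − y_{i,j,a}) = 0.  (6)

*Completeness.* Given a satisfying assignment, let all y's indicate the assigned values and let the flags be the truth values. The slacks can then be chosen to satisfy (5), and all other equations hold.

*Soundness.* Take a solution of the system. By (3), it selects one value a_{i,j} for each variable. The right side of (4) is 2 or 3. So each leaf ℓ selects exactly one value a_ℓ, and f_ℓ = 1 exactly when a_ℓ passes its test.

Fix i and put

d_j = Σ_{ℓ∈L(i,j)} (a_ℓ − a_{i,j}), e = Σ_j Σ_{ℓ∈L(i,j)} (a_ℓ² − a_{i,j}²).

Equation (6) says that Σ_j d_jB^{j−1} + eB^g = 0. Since |d_j| < B, reducing modulo B repeatedly gives d₁ = … = d_g = 0, and then e = 0. Consequently

Σ_j Σ_{ℓ∈L(i,j)} (a_ℓ − a_{i,j})² = e − 2Σ_j a_{i,j}d_j = 0.

So every leaf selects the value of its variable. By (5) and induction, every node with flag 1 is true. In particular, all formulas are true.

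*Structure.* Let I be the incidence graph and R the set of the w global equations. Outside R, each y and each slack occurs in exactly one equation. The flag f_u occurs in the equation of u and in that of its parent, or in the root equation. Hence I−R is a forest of height O(t+1).

Suppose every formula is a disjunction of tests. Take a central bag R, with a neighbouring bag R∪{γ} for each gate equation γ. Remove R and all gate equations from I. Each remaining component has at most one neighbour in R and is adjacent to at most one gate equation. Together with that gate equation, if present, it forms a tree. Take a width-one decomposition of this tree and add the neighbour in R, if any, to all its bags. Attach it to the bag R∪{γ} at a bag containing γ, or to the central bag if there is no gate. This shows tw(I) ≤ max(w,2).

We have μ = O((m+wg)K) and M = O(mK²(mK)^g). Lemma 7 finishes the proof. ∎

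**Proof of Theorem 2.** Weighted Satisfiability asks whether a Boolean formula on X₀,…,X_{K−1} has a satisfying assignment with exactly w true variables. With parameter w, it is W[SAT]-complete. For each t ≥ 2 it is W[t]-complete on t-normalized formulas, which have at most t levels of gates above the literals [12].

Push all negations to the literals. Take g = 1 and write z_i for z_{i,1}. Replace each literal X_a by ⋁_i [z_i = a], and each literal ¬X_a by ⋀_i [z_i ≠ a]. For all i < i′ and all a, add the formula [z_i ≠ a] ∨ [z_{i′} ≠ a].

The new formulas hold exactly when z₁,…,z_w are distinct and list the true variables of a satisfying assignment. Since g = 1, Lemma 8 is a polynomial-time reduction, and it gives fvs(G) ≤ w. For t-normalized formulas, G−R has height O(t), so td(G) ≤ w+O(t). ∎

**Proof of Theorem 3(b,c).** We may assume ε ≤ 1. Let φ have N Boolean variables, and push its negations to the literals. Fix a constant g, to be chosen below.

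Split the variables into wg blocks of at most ⌈N/(wg)⌉ bits. Regard each block as a variable z_{i,j} with K = 2^{⌈N/(wg)⌉} values. Every literal is then a test. In case (b), treat each clause as a separate test formula. In case (c), use φ itself.

Lemma 8 gives an equivalent CNC instance in the required graph class. For an absolute constant C, both its size and the construction time are at most

K^{g+C}|φ|^{O(1)} = 2^{(N/w)(1+C/g)} |φ|^{O(1)}.

The hidden constants may depend on w and g. Since w−ε ≥ 1, the assumed algorithm decides φ in total time

2^{N(1−ε/w)(1+C/g)} |φ|^{O(1)}.

Choose g ≥ Cw/ε. The coefficient of N is then at most 1−ε²/w² < 1. ∎

## 6. The exponent for pathwidth

**Proof of Theorem 4.**

*Lower bound.* Fix w. Let φ be a CNF formula, and let X₁,…,X_m be a path decomposition of its primal graph of width p. The variables of a clause form a clique and so lie in a common bag. By repeating bags, assign each clause to its own bag.

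Put b = ⌈(p+1)/w⌉. By greedy interval colouring, give each variable v a slot (i(v),β(v)) ∈ [w]×{0,…,b−1}, so that variables sharing a bag have different slots.

Create an unknown y_{t,v} for each v ∈ X_t. For t < m and i ∈ [w], let E_{t,i} be the equation

Σ_{v ∈ X_t∩X_{t+1}, i(v)=i} 2^{β(v)} (y_{t,v} − y_{t+1,v}) = 0.

By uniqueness of binary expansions, these equations say exactly that all copies of each variable agree.

If a clause with c literals is assigned to X_t, add an equation C_t. It states that the sum of the literal values, each written as y_{t,v} or 1−y_{t,v}, equals 1 plus the sum of c new slack unknowns. The system is solvable exactly when φ is satisfiable.

List the pairs (t,i) lexicographically and take the bags

{C_t, E_{t,1},…,E_{t,i}, E_{t−1,i},…,E_{t−1,w}},

omitting undefined equations. Each equation occurs in an interval of bags. For each unknown, some bag contains all its equations, and we insert the unknown into a copy of that bag. So the incidence graph has pathwidth at most w+2.

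Lemma 7 now gives an equivalent CNC instance of pathwidth at most w+c₁, for an absolute constant c₁. Its size and construction time are 2^{p/w}|φ|^{O(1)}. Hence σ ≤ α_{w+c₁}/w, which is the claimed lower bound.

*Upper bound.* Fix w and a CNC instance of pathwidth at most w. Use a path decomposition with 2n steps, each introducing or forgetting one vertex. Give each vertex one of w+1 slots, so that vertices sharing a bag have different slots.

Run the nondeterministic algorithm of Section 2, storing s_B in the register of the least slot in B. It needs:

- w+1 registers of ⌈log₂(n+1)⌉ bits;
- O(log n) bits for the numbers of deletions and of finished pairs;
- O_w(1) control bits for the discrete part.

Each step reads at most one guessed bit. It then performs O_w(1) additions, multiplications and resets, each involving O(1) registers and conditioned on the control bits. Schoolbook arithmetic performs each operation with log^{O(1)} n Boolean instructions and O(log n) reusable scratch bits. The constant in the scratch bound does not depend on w.

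So the whole verification, including the final comparisons with k and x, is a Boolean straight-line program. It has length O_w(n log^{O(1)} n) and uses

(w+O(1)) log₂ n + O_w(1)

one-bit cells. Each instruction writes into a cell either a constant, a guessed bit, or a function of two cells.

Introduce one Boolean variable per instruction. Add clauses that express each instruction, and a unit clause that requires acceptance. For each instruction, form a bag from its variable and the variables held in the cells just before it. These bags form a path decomposition of the resulting CNF formula, of width at most the number of cells.

For each δ > 0 there is a SAT algorithm with running time 2^{(σ+δ)p}|φ|^{c_δ}, where c_δ does not depend on w. Applying it gives

α_w ≤ (σ+δ)w + O_δ(1).

Together with the lower bound, this proves α_w/w → σ.

If σ = 1, the lower bound and Theorem 3(a) give w−c₁ ≤ α_w ≤ w+4. Conversely, α_w = w ± O(1) forces σ = 1. ∎

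## 7. What remains open

Theorem 3 leaves an additive gap of four in the exponent for treewidth. For the parameters fvs and td we prove hardness, but not completeness for any class.
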